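\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Complex geodesics in the symmetrized polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complex geodesic of the symmetrized polydisc $G_n$ is a
rational inner mapping of degree at most $n$. We give formulas for all the
geodesics inverted by the classical rational functions, and show that they
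include all geodesics of degree at most two. For $n=2$ there are no others.
For every $n\ge3$ we construct geodesics of a new kind.
\end{abstract}
\maketitle

\section{Introduction}

The symmetrized bidisc $G_2$ satisfies the conclusion of the Lempert theorem,
although it is not biholomorphic to a convex domain (see \cite{AY1},
\cite{Cos1}). Its complex geodesics were found by Pflug and Zwonek \cite{PZ};
see also \cite{AY3} and \cite{ALY}. They are rational of degree at most two,
they send the unit circle to the Shilov boundary, and each is inverted by a
member of a one-parameter family of rational functions. The paper \cite{PZ}
closes with a suggestion for the symmetrized polydisc $G_n$.

For $n\ge3$ the tools behind that description are not available. The Lempert
function is not a distance \cite{NPZ}, and the analogous rational functions do
not compute the Carath\'eodory distance \cite{NPTZ}. Costara \cite{Cos2}
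obtained some complex geodesics of $G_n$. As far as we know, it was open even
whether every complex geodesic of $G_3$ is continuous up to the boundary.

We show that in every dimension all complex geodesics are rational and inner,
with a sharp bound on the degree (Theorem 1). We describe completely the
geodesics of degree at most two, and those inverted by Costara's functions
(Theorem 2). For $n=2$ this recovers the description from \cite{PZ}. It is
natural to expect that this list is complete for every $n$. We prove that it is
incomplete for every $n\ge3$ (Theorem 3). We also obtain a structure theorem for
the extremals of the Lempert function (Theorem 4). We do not obtain a criterion
deciding which rational inner discs of degree $3,\dots,n$ are geodesics.

\section{Notions from the theory of invariant functions}

We write $\D$ for the unit disc and $\T$ for its boundary; integrals over $\T$
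are taken with respect to normalized arc length. Our general reference is
\cite{JP}.

Let $D\subset\C^n$ be a domain. A disc $\phi\in\OO(\D,D)$ is a \emph{complex
geodesic} if it is an isometry for the Poincar\'e and Carath\'eodory distances.
Equivalently, it has a \emph{left inverse}, that is, a function
$F\in\OO(D,\D)$ with $F\circ\phi=\id$. It is a \emph{$\tilde k_D$-geodesic} if
it realizes the Lempert function $\tilde k_D$ for some pair of distinct points.

Following \cite{KZ}, we call $\phi$ a \emph{weak $m$-extremal} for distinct
points $\la_1,\dots,\la_m\in\D$ if no mapping into $D$, holomorphic near
$\overline\D$, agrees with $\phi$ at these points. Complex geodesics are
$\tilde k_D$-geodesics, and $\tilde k_D$-geodesics are weak $2$-extremals.

\section{The symmetrized polydisc and statement of results}

Let $\pi:\C^n\to\C^n$ be given by the elementary symmetric polynomials, and put
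$G_n:=\pi(\D^n)$. We call $z_1,\dots,z_n$ the \emph{roots} of the point
$\pi(z_1,\dots,z_n)$. To a disc $\phi\in\OO(\D,G_n)$ we attach the polynomial
$$
P_\phi(\la,z):=z^n-\phi_1(\la)z^{n-1}+\dots+(-1)^n\phi_n(\la)
=\prod_{j=1}^n(z-z_j(\la)).
$$
A monic factor of $P_\phi$ over the field of meromorphic functions on $\D$ has
bounded coefficients. It therefore equals $P_\psi$ for some
$\psi\in\OO(\D,G_k)$, and we call $\psi$ a \emph{factor} of $\phi$. Every disc
splits into \emph{irreducible} factors. The roots of an irreducible disc are
generically simple, and analytic continuation permutes them transitively.

We say that $\phi$ is \emph{rational inner of degree $d$} if it is rational,
$\phi(\T)\subset\pi(\T^n)$, and the Blaschke product $\phi_n$ has degree $d$.
Recall that $\pi(\T^n)$ is the Shilov boundary of $G_n$ (see \cite{EZ}).

\begin{theorem}
Let $\phi\in\OO(\D,G_n)$ and $F\in\OO(G_n,\D)$. Assume that $F\circ\phi$ is a
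Blaschke product of degree $m\ge1$. Then $\phi$ is rational inner of degree at
most $nm$.

In particular, every complex geodesic of $G_n$ is rational inner of degree at
most $n$.
\end{theorem}

The bound is attained by $\phi=\pi(B,\dots,B)$, where $B$ is a Blaschke product
of degree $m$, with $F(s)=s_1/n$.

For $\omega\in\T$ define $\Phi_\omega\in\OO(G_n,\D)$ by
$$
\frac{1+\Phi_\omega(\pi(z))}{1-\Phi_\omega(\pi(z))}
=\frac1n\sum_{j=1}^n\frac{\omega+z_j}{\omega-z_j},\quad z\in\D^n.
$$
Up to rotations, these are the rational functions of \cite{Cos2}, and for $n=2$
the functions $F_\omega$ of \cite{PZ}.

\begin{theorem}
For $\phi\in\OO(\D,G_n)$ and $\omega\in\T$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Phi_\omega\circ\phi\in\Aut\D$;
\item[(ii)] $\phi$ is rational inner of some degree $d$, and for some
$\eta\in\T$ the number $\omega$ is a root of $\phi(\eta)$ of multiplicity $d$;
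\item[(iii)] there are $\eta\in\T$ and Hermitian $n\times n$ matrices $A$ and
$H\ge0$ such that, for every $\la\in\D$, the numbers
$\frac{\omega+z_j(\la)}{\omega-z_j(\la)}$, $j=1,\dots,n$, are the eigenvalues of
$$
iA+\frac{\eta+\la}{\eta-\la}H .
$$
\end{itemize}
Moreover, every complex geodesic of degree at most two satisfies these
conditions for some $\omega\in\T$.
\end{theorem}

We call such discs \emph{pencil geodesics}. Every pair $A$, $H$ for which
$\ker H$ contains no eigenvector of $A$ defines one, since the eigenvalues in
(iii) then have positive real parts. For $n=2$ condition (ii) appears in
\cite{ALY}. Formula (iii) is in the spirit of the determinantal representations
of \cite{HV}.

By Theorems 1 and 2, all complex geodesics of $G_2$ are pencil geodesics. In
higher dimensions the situation is different.

\begin{theorem}
Let $n\ge3$. Fix distinct $\omega_1,\dots,\omega_n\in\T$, distinct
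$\eta_1,\dots,\eta_n\in\T$, and $\gamma_1,\dots,\gamma_n>0$. Put
$$
h_j(\la):=\omega_j\frac{a_j-\bar\eta_j\la}{1-a_j\bar\eta_j\la},
\qquad a_j:=1-\gamma_j\eps .
$$
Then for all sufficiently small $\eps>0$ the disc $\pi(h_1,\dots,h_n)$ is a
complex geodesic of $G_n$, and it is not a pencil geodesic.

Moreover, the set of all $(h_1,\dots,h_n)\in(\Aut\D)^n$ with these two
properties has non-empty interior.
\end{theorem}

The next result concerns the Lempert function. Weak extremals of $G_2$ are known
to be rational and inner (see \cite{KZ}, \cite{Kos}).

\begin{theorem}
Let $\phi\in\OO(\D,G_n)$ be a weak $m$-extremal for $\la_1,\dots,\la_m$. Then at
least one irreducible factor $\psi\in\OO(\D,G_k)$ of $\phi$ is a weak
$m$-extremal in $G_k$ for the same points. Every such factor is rational inner
of degree at most $k(m-1)$.

In particular, every irreducible $\tilde k_{G_n}$-geodesic is rational inner of
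degree at most $n$.
\end{theorem}

We now compare these results with the two cases of Theorem 2 in \cite{PZ}. For
geodesics through the origin, that paper suggests the discs
$$
\phi_B(t^n):=\pi\big(B(t),B(\zeta t),\dots,B(\zeta^{n-1}t)\big),\qquad
\zeta^{n}=1\text{ primitive},
$$
where $B$ is a Blaschke product of degree at most $n$ with $B(0)=0$.

\begin{corollary}
Let $B(t)=t\frac{t-\alpha}{1-\bar\alpha t}$, $\alpha\in\D$. Then $\phi_B$ is a
complex geodesic of $G_n$ if and only if $n$ is even or
$|\alpha|\ge\sin\frac{\pi}{2n}$.
\end{corollary}

\begin{proof}
The disc $\phi_B$ has degree two. By Theorem 2 it is a complex geodesic exactly
when $B(t)=B(t')$ for some distinct $t,t'\in\T$ with $t^n=t'^n$. The equation
$B(t)=B(t')$ reads $t+t'=\alpha+\bar\alpha tt'$, which says that $\alpha$ lies
on the chord $[t,t']$. The chords in question are the tangents to the circles
about $0$ of radii $|\cos(k\pi/n)|$, $0<k<n$. The least of these radii is $0$
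for even $n$ and $\sin\frac\pi{2n}$ for odd $n$.
\end{proof}

Conversely, by Theorem 2(ii), $(z-\la)(z^2-\la)$ defines a complex geodesic of
$G_3$ through the origin. It is not of the form $\phi_B$, because it has two
different irreducible factors.

\begin{corollary}
If $\phi$ is a complex geodesic of $G_n$ and $\phi(\la)$ has simple roots for
every $\la\in\D$, then $\phi=\pi(h_1,\dots,h_n)$, where $h_j\in\Aut\D$ and the
differences $h_i-h_j$, $i\ne j$, have no zeros in $\D$. For $n\ge3$ the converse
is false.
\end{corollary}

\begin{proof}
The roots are holomorphic on $\D$. By Theorem 1 they are $n$ non-constant
Blaschke products of total degree at most $n$, so they are automorphisms.

For the last claim let $0<a<1$ and
$h_j(\la)=(\la+a\zeta^j)/(1+a\bar\zeta^j\la)$. The equation $z=h_j(\la)$ means
that $z-\la=a(\zeta^j-\bar\zeta^j\la z)$, and it can hold for two indices only
if $|\la z|=1$. The disc $\phi^a:=\pi(h_1,\dots,h_n)$ satisfies
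$$
\phi^a(0)=(0,\dots,0,\pm a^n),\qquad(\phi^a)'(0)=(1-a^2)(n,0,\dots,0).
$$
If $F\in\OO(G_n,\D)$, then $n|\partial_1F(0)|\le1$, by the Schwarz lemma applied
to $F\circ\pi(\la,\dots,\la)$. The Cauchy estimates give
$|(F\circ\phi^a)'(0)|\le(1-a^2)(1+Ca^n)$ with $C$ independent of $F$. For
$n\ge3$ and small $a$ this is less than $1$.
\end{proof}

By Theorem 3, the same discs $\phi^a$ are complex geodesics when $a$ is close
to $1$.

\section{Proof of Theorem 1}

\begin{proof}[Proof of Theorem 1]
Put $f:=F\circ\pi$, $B:=F\circ\phi$, and
$$
g_j:=\partial_jf(z_1,\dots,z_n),
$$
where $z_j=z_j(\la)$ are the roots of $\phi(\la)$. The $g_j$ play the role of
the dual mapping in Lempert's theory \cite{Lem}. By symmetry, $g_i=g_j$ whenever
$z_i=z_j$. Any symmetric expression in the pairs $(z_j,g_j)$, taken over the
roots of a factor of $\phi$, is holomorphic in $\la$.

For a trigonometric polynomial $\mu$ put
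$$
\ell_\mu(\Theta):=\int_\T\Theta\bar B\mu,\qquad\Theta\in H^\infty .
$$
By the residue theorem, $\ell_\mu(\Theta)$ is a fixed finite linear combination
of values and derivatives of $\Theta$ at points of $\D$. So $\ell_\mu$ commutes
with differentiation with respect to parameters. The same is true with $\bar B$
replaced by a power of $\bar B$.

\emph{Step 1. Boundary values.} The Schwarz--Pick lemma in the $j$-th variable
gives
\begin{equation}\label{sp}
|g_j|(1-|z_j|^2)\le1-|B(\la)|^2\le C(1-|\la|).
\end{equation}
The function $\log\max_j|z_j|$ is negative and subharmonic (see \cite{EZ}), so
$1-|z_j|\ge c(1-|\la|)$ by the Hopf lemma. Hence the $g_j$ are bounded.

The coefficients of $\prod_j(X-z_j-Yg_j)$ thus belong to $H^\infty$, and the
unordered system of pairs $(z_j,g_j)$ has radial limits almost everywhere on
$\T$. The same holds for each factor of $\phi$. The discriminant of the
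square-free part of $P_\phi$ has non-zero radial limits almost everywhere, so
$z_i=z_j$ still implies $g_i=g_j$. We claim that almost everywhere on $\T$
\begin{equation}\label{pos}
g_j=0\ \text{ if }|z_j|<1,\qquad z_jg_j\bar B\ge0,\qquad j=1,\dots,n.
\end{equation}
The first assertion follows from \eqref{sp}. For the second, take $u$ in the
disc algebra with $\Re u\ge0$, and put
$$
\Theta_t:=f\big(z_1e^{-tu(z_1)},\dots,z_ne^{-tu(z_n)}\big),\qquad t\ge0.
$$
Then $|\Theta_t|\le1$ and $\Theta_0=B$. So
$\Re\ell_\mu(\Theta_t)\le\ell_\mu(\Theta_0)$ whenever $\mu\ge0$. Differentiating
at $t=0$ and varying $\mu$, we get
$$
\Re\sum_jz_jg_j\bar B\,u(z_j)\ge0\quad\text{almost everywhere on }\T.
$$
By separability, the exceptional set can be chosen independent of $u$. If
$|z_k|=1$, take $u(z)=1/(v+N(1-\bar z_kz))$ with $\Re v>0$, and let
$N\to\infty$. We obtain $\Re(z_kg_k\bar B/v)\ge0$ for all such $v$, which proves
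\eqref{pos}.

\emph{Step 2. Idle factors.} Call an irreducible factor \emph{idle} if
$g_j\equiv0$ on its roots. If the product of the $z_jg_j$ over the roots of an
irreducible factor vanishes identically, then the factor is idle. Indeed,
analytic continuation gives $g_j\equiv0$ or $z_j\equiv0$ on all its roots, and
in the second case \eqref{sp} gives $g_j\equiv0$ as well.

Suppose that $z_{k+1},\dots,z_n$ are the roots of a product of idle factors, so
that $z_1,\dots,z_k$ are the roots of the complementary factor. We claim that
\begin{equation}\label{free}
f(z_1(\la),\dots,z_k(\la),w)=B(\la),\qquad\la\in\D,\ w\in\D^{n-k}.
\end{equation}
The function $t\mapsto\ell_1(f(z_1,\dots,z_k,tz_{k+1},\dots,tz_n))$ is
holomorphic near $\overline\D$ and bounded by $1$ on $\overline\D$. At $t=1$ it
has value $1$ and derivative $\ell_1(\sum_{j>k}z_jg_j)=0$. By the Hopf lemma it
is constant. Hence $w\mapsto\ell_1(f(z_1,\dots,z_k,w))$ attains its maximal
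modulus $1$ at $w=0$, and it is identically $1$. Since $|f|\le1$, this is
\eqref{free}.

\emph{Step 3. There are no idle factors.} Suppose there is one. Choose a factor
of $\phi$, with roots $z_1,\dots,z_k$, which satisfies \eqref{free} with $k$ as
small as possible. Then $k<n$, and $k\ge1$ because $B$ is not constant.

For each $w\in\D^{n-k}$ the disc $\phi^w:=\pi(z_1,\dots,z_k,w)$ satisfies
$F\circ\phi^w=B$. By Step 1 applied to $\phi^w$, the function
$$
N_w:=\prod_{j\le k}z_j\,\partial_jf(z_1,\dots,z_k,w)
$$
belongs to $H^\infty$, and $N_w\bar B^k\ge0$ on $\T$. For real $\mu$ the
integral $\int_\T N_w\bar B^k\mu$ is real and holomorphic in $w$, hence
constant. So $N_w$ does not depend on $w$.

Now fix $\la$ and take $w_1=z_1(\la)$. By symmetry and \eqref{free} we have
$\partial_1f=\partial_{k+1}f=0$ at $(z_1(\la),\dots,z_k(\la),w)$, so
$N_w(\la)=0$. Consequently $N_0\equiv0$. Thus the disc $\phi^0$ has an idle
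factor whose roots are among $z_1,\dots,z_k$. Its last $n-k$ factors $z$ are
idle too. Step 2 applied to $\phi^0$ gives \eqref{free} with a smaller $k$,
a contradiction.

\emph{Step 4. The degree.} By Steps 2 and 3, the function
$N:=\phi_n\prod_{j=1}^ng_j\in H^\infty$ is not identically zero. So the $g_j$
are non-zero almost everywhere on $\T$, and \eqref{pos} shows that all the roots
are unimodular there. In particular, $\phi_n$ is inner.

The function $R:=N/B^n$ is bounded near $\T$ and real on $\T$. By reflection it
is rational, its zeros and poles are symmetric with respect to $\T$, and it has
no poles on $\T$. Therefore $R$ has no more zeros than poles in $\D$, and the
rational function $N=RB^n$ has at most $nm$ zeros in $\D$. The inner function
$\phi_n$ divides $N$ in $H^\infty$, so it is a Blaschke product of degree
$d\le nm$.

Finally, $\phi_j=\phi_n\overline{\phi_{n-j}}$ almost everywhere on $\T$. Hence
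$\phi_j$ continues across $\T$ as
$\phi_n(\la)\overline{\phi_{n-j}(1/\bar\la)}$, and
\begin{equation}\label{form}
\phi_j=p_j/q,\qquad\deg p_j\le d,\qquad
q(\la)=\prod_{i=1}^d(1-\bar\alpha_i\la),
\end{equation}
where the $p_j$ are polynomials and the $\alpha_i$ are the zeros of $\phi_n$.
\end{proof}

\section{Proof of Theorem 2}

We first lift discs in $G_n$ to matrix functions. For $n=2$ such a lifting is
due to Agler and Young \cite{AY2}.

\begin{lemma}
For every $\phi\in\OO(\D,G_n)$ there is a holomorphic $n\times n$ matrix
function $\Psi$ on $\D$ with $\|\Psi\|\le1$ and
$\det(z-\Psi(\la))=P_\phi(\la,z)$.
\end{lemma}

\begin{proof}
Taking direct sums, we may assume that the discriminant $\Delta$ of $P_\phi$ is
not identically zero. Let $C(\la)$ be the matrix of multiplication by $z$ modulo
$P_\phi(\la,\cdot)$ in the basis $1,\dots,z^{n-1}$. Almost everywhere on $\T$
put $V:=[z_j^{k-1}]_{j,k}$ and $W:=V^*V$. Since
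$VC=\operatorname{diag}(z_j)V$, we have $C^*WC\le W$.

The function $W$ is bounded, and $\log\det W=\log|\Delta|$ is integrable. By the
Wiener--Masani theorem \cite{WM}, $W=O^*O$ for a bounded holomorphic matrix
function $O$ with outer determinant. Then $\Psi:=OCO^{-1}$ has entries in the
Smirnov class and is contractive on $\T$, hence on $\D$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
(i)$\Rightarrow$(iii). Take $\Psi$ from Lemma 7. The function
$(\omega+\Psi)(\omega-\Psi)^{-1}$ has non-negative real part, so it equals
$$
iA+\int_\T\frac{\xi+\la}{\xi-\la}\,dE(\xi)
$$
for a Hermitian matrix $A$ and a positive matrix measure $E$. By (i), its trace
maps $\D$ conformally onto the right half-plane. Hence $\tr E$ is a point mass,
and so is $E$.

(iii)$\Rightarrow$(i). Take traces, and note that $H\ne0$ because the
eigenvalues have positive real parts.

(i)$\Leftrightarrow$(ii). In view of Theorem 1 we may assume that $\phi$ is
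rational inner of degree $d$. Near $\eta\in\T$ write $\la=\eta e^{ix}$ and
$z_j=e^{iy_j}$, where $y_j$ is a Puiseux series in $x$. All determinations of
$y_j$ are real for real $x$ of either sign, so only integer exponents occur.
Since $\operatorname{Im}y_j>0$ for $\operatorname{Im}x>0$, we have $y_j'(0)>0$.

Thus, as $\la$ goes round $\T$, the roots move counterclockwise with positive
speed, and together they make $d$ turns. It follows that the multiplicities of
$\omega$ as a root of $\phi(\eta)$, $\eta\in\T$, add up to $d$.

The rational function $\sum_j(\omega+z_j)/(\omega-z_j)$ has a simple pole at
each $\eta$ where this multiplicity is positive, because the residues of its
terms have the same argument. It has no other poles, since it is holomorphic in
$\D$ and purely imaginary on $\T$. So the degree of the Blaschke product
$\Phi_\omega\circ\phi$ is the number of such $\eta$. This gives the equivalence.

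\emph{Geodesics of degree at most two.} For $d=1$ condition (ii) is trivial. Let
$\phi$ be a complex geodesic of degree $2$ with a left inverse $F$. It is enough
to find $\eta\in\T$ such that $\phi(\eta)$ has a multiple root. Suppose there is
none.

By \eqref{form}, $Q:=qP_\phi$ is a polynomial. After multiplying it by a
unimodular constant we have $Q=\la^2z^n\bar Q$ on $\T^2$. For a polynomial
$p(z)$ of degree at most $n$ put
$$
L_\la(p):=\frac d{dt}\Big|_{t=0}f\big(\text{roots of }Q(\la,\cdot)+tp\big),
\qquad f=F\circ\pi .
$$
This is holomorphic in $\la\in\D$. Near $\T$ it equals
$-\sum_jg_j\,p(z_j)/\partial_zQ(\la,z_j)$, so it is bounded.

Assume that $p=z^n\bar p$ on $\T$. For $\la\in\T$ and small real $t$, the roots
of $Q(\la,\cdot)+t\la p$ are simple and symmetric with respect to $\T$, so they
stay on $\T$. Hence $\la p(z_j)/\partial_zQ(\la,z_j)\in i\mathbb Rz_j$. By
\eqref{pos} with $B=\id$, the function $L_\la(p)$ is purely imaginary on $\T$,
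and so it is constant.

Such $p$ span all polynomials of degree at most $n$. Therefore $L_\la=L$ does
not depend on $\la$. Differentiating the identity $L(Q(\la,\cdot))=0$, we get
$L(\partial_\la Q(\la,\cdot))=0$. But
$L_\la(\partial_\la Q(\la,\cdot))=(F\circ\phi)'(\la)=1$, a contradiction.
\end{proof}

\section{Proof of Theorem 3}

For a permutation $\sigma$ of $\{1,\dots,n\}$ put
$x_\sigma:=(h_{\sigma(1)},\dots,h_{\sigma(n)})$. We need a symmetric function on
$\D^n$ which is a left inverse of every $x_\sigma$. We glue it from left
inverses of one or two of these discs, using holomorphic weights which are
almost non-negative. As in \cite{Lem}, the left inverse is then obtained as the
unique root of an equation in $\la$.

Until Step 5, the constants $c,C>0$ do not depend on $\eps$, and $o(1)$ refers
to $\eps\to0$, uniformly in the other variables. A quantity is \emph{negligible}
if it is $O(\eps^K)$ for every $K$.

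\begin{proof}[Proof of Theorem 3]
\emph{Step 1. Preliminaries.} For $j=1,\dots,n$ put
$$
M_j:=\{u\in\overline\D:|u-\omega_j|<\eps^{2/3}\},\qquad
U_j:=\{u\in\overline\D:|u-\omega_j|<\eps^{1/3}\},
$$
and let $U_0:=\overline\D\setminus\bigcup_jM_j$. On $\overline\D$ we have
$$
|h_j(\la)-\omega_j|\le\frac{C\eps}{|\la-\eta_j|},\qquad
|h_j^{-1}(u)-\eta_j|\le\frac{C\eps}{|u-\omega_j|}.
$$
Consequently:
\begin{itemize}
\item[(A)] for each $\la\in\overline\D$ we have
$|h_j(\la)-\omega_j|\le C\eps$ for all $j$ but at most one;
\item[(B)] $h_j^{-1}(u)=\eta_j+o(1)$ for $u\in\overline\D\setminus M_j$.
\end{itemize}
By (A), no three of the numbers $h_j(\la)$ coincide. Our disc has degree
$n\ge3$, so by Theorem 2(ii) it is not a pencil geodesic.

\emph{Step 2. Models.} Fix $j\ne k$. The automorphism $b:=h_k^{-1}\circ h_j$
tends to $\eta_k$ locally uniformly on $\overline\D\setminus\{\eta_j\}$, and
$b^{-1}$ tends to $\eta_j$ off $\eta_k$. So $b$ is hyperbolic, with fixed points
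$\xi_j=\eta_j+o(1)$ and $\xi_k=\eta_k+o(1)$. Choose $\beta\in\T$ so that
$$
T(y):=\beta\frac{y-\xi_j}{\xi_k-y}
$$
maps $\D$ onto the right half-plane. Then $\Re\beta\ge c$, and $T\circ b=rT$
with $r\to\infty$. Also $T^{-1}(s)=\xi_k+\beta(\xi_j-\xi_k)/(s+\beta)$.

For $u,v\in\D$ put $y_j:=h_j^{-1}(u)$, $y_k:=h_k^{-1}(v)$, $s:=T(y_j)$ and
$t:=T(y_k)$. Then $T(h_k^{-1}(u))=rs$ and $T(h_j^{-1}(v))=t/r$. Define $S$ and
$S'$ by
\begin{equation}\label{SS}
S=\frac r{r+1}\Big(s+\frac tr\Big),\qquad
\frac1{S'}=\frac r{r+1}\Big(\frac1{rs}+\frac1t\Big),
\end{equation}
and put $Z_j:=T^{-1}(S)$, $Z_k:=T^{-1}(S')$. These two functions are symmetric
in $u,v$, take values in $\D$, and equal $\la$ at $(h_j(\la),h_k(\la))$. (They
are the two normalized functions $\Phi_\omega$ which invert $\pi(h_j,h_k)$ in
$G_2$.) Interchanging $j$ and $k$ replaces $T$ by $1/T$ and gives the same
$Z_j,Z_k$. From $SS'=st$ and $S+S'-s-t=-r(s-t)^2/((r+1)^2S)$ we obtain
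\begin{equation}\label{id}
Z_j+Z_k-y_j-y_k=(y_j-y_k)^2\Lambda,
\end{equation}
where
$$
\Lambda=\frac{r}{(r+1)^2\beta(\xi_k-\xi_j)}\cdot
\frac{(st-\beta^2)(s+\beta)(t+\beta)}{S(S+\beta)(S'+\beta)} .
$$

We shall need the estimate
\begin{equation}\label{small}
\Lambda=o(1)\quad\text{for }u\in U_k\setminus M_k,\ v\in M_k .
\end{equation}
For such $u,v$ the numbers $s$, $1/(rs)$ and $t/r$ are $o(1)$ by (B). Moreover,
$|t|\le C|t+\beta|$ and
$$
S(S'+\beta)=\frac{rs}{r+1}\Big(t+\beta+t\Big(\frac1r+\frac\beta{rs}\Big)\Big).
$$
So $|S(S'+\beta)|\ge c|s||t+\beta|$. Since $|S+\beta|\ge c$, we get
$|\Lambda|\le C(1+|st|)/|rs|=o(1)$.

Define $Y^\sigma:\D^n\to\D^n$ by
$Y^\sigma_{\sigma(i)}(w):=h_{\sigma(i)}^{-1}(w_i)$. Let $Y^{\sigma,jk}$ be
obtained from $Y^\sigma$ by replacing its $j$-th and $k$-th components with
$Z_j$ and $Z_k$, evaluated at $(w_{\sigma^{-1}(j)},w_{\sigma^{-1}(k)})$. We call
all these mappings \emph{models}. We say that $Y^\sigma$ \emph{fits} $\sigma$,
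and that $Y^{\sigma,jk}=Y^{(jk)\sigma,jk}$ \emph{fits} $\sigma$ and
$(jk)\sigma$.

For a model $Y$ put $f_Y:=\frac1n\sum_jY_j$. If $Y$ fits $\sigma$, then
$f_Y\circ x_\sigma=\id$. With $\mathbf1=(1,\dots,1)$ and the Euclidean norm,
\begin{equation}\label{strict}
1-\Re(\bar\la f_Y)\ge\frac1{2n}\|Y-\la\mathbf1\|^2,\qquad\la\in\T .
\end{equation}
By (B) and \eqref{SS}, every model has the following property:
\begin{itemize}
\item[(C)] if no coordinate of $w$ lies in $M_j$, then $Y_j(w)=\eta_j+o(1)$.
\end{itemize}

\emph{Step 3. Weights.} Put $L:=\log(1/\eps)$. With $\operatorname{erfc}$ the
complementary error function, let
$$
\rho_j(u):=\tfrac12\operatorname{erfc}
\Big(\frac{\log(1+\eps-\bar\omega_ju)+L/2}{L^{1/3}}\Big),\quad j=1,\dots,n,
\qquad\rho_0:=1-\sum_{j=1}^n\rho_j .
$$
For $u\in\overline\D$ the argument of $\operatorname{erfc}$ has imaginary part
$O(L^{-1/3})$. Its real part is at least $cL^{2/3}$ off $U_j$, and at most
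$-cL^{2/3}$ on $M_j$. The quantity $e^{-cL^{4/3}}$ is negligible. Hence, for
$j=0,\dots,n$, the function $\rho_j$ is within $o(1)$ of the segment $[0,1]$, is
negligible off $U_j$, and satisfies $|\rho_j'|\le C/\eps$.

For $\tau\in\{0,\dots,n\}^n$ put $U_\tau:=\prod_iU_{\tau_i}$ and
$\rho_\tau(w):=\prod_i\rho_{\tau_i}(w_i)$. We attach models to some of the
$\tau$, regarding a permutation as the sequence of its values:
\begin{itemize}
\item if $\tau=\sigma$, or $\tau$ arises from $\sigma$ by replacing one entry
with $0$, the model of $\tau$ is $Y^\sigma$;
\item if $\tau$ arises from $\sigma$ by replacing the entry $j$ with
$k\notin\{0,j\}$, the model of $\tau$ is $Y^{\sigma,jk}$.
\end{itemize}
In these cases $f_\tau:=f_Y$, where $Y$ is the model of $\tau$, and $\tau$ fits
the same permutations as $Y$. For all other $\tau$ we put $f_\tau:=0$, and
$\tau$ fits no permutation.

Let $\Sigma_\tau$ be the set of permutations which $\tau$ does not fit. By (A),
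$x_\sigma(\la)\in U_\tau$ implies that $\tau_i=\sigma(i)$ for all $i$ but at
most one, and then $\tau$ fits $\sigma$. So $\rho_\tau\circ x_\sigma$ is
negligible on $\overline\D$ for $\sigma\in\Sigma_\tau$. On
$\D^n\times\overline\D$ define
$$
W_\tau(w,\la):=\rho_\tau(w)\prod_{\sigma\in\Sigma_\tau}
\big(\rho_\tau(w)-\rho_\tau(x_\sigma(\la))\big)^2,\qquad
\chi_\tau:=W_\tau\Big/\sum_{\tau'}W_{\tau'} .
$$
Each $W_\tau$ differs negligibly from a fixed power of $\rho_\tau(w)$, and
$\sum_\tau\rho_\tau=1$. Therefore $\Re\sum_\tau W_\tau\ge c$, and the
$\chi_\tau$ are holomorphic and within $o(1)$ of $[0,1]$. Moreover, there is a
negligible $\nu(\eps)$ such that
\begin{equation}\label{tail}
|\chi_\tau|\le\nu(\eps)D_\tau\quad\text{if }w\notin U_\tau,\qquad
\text{where }D_\tau:=\prod_{\sigma\in\Sigma_\tau}\|w-x_\sigma(\la)\|^2 .
\end{equation}

Put $\mathcal F:=\sum_\tau\chi_\tau f_\tau$. This function is symmetric in $w$.
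Since $\chi_\tau(x_\sigma(\la),\la)=0$ for $\sigma\in\Sigma_\tau$, we have
$\mathcal F(x_\sigma(\la),\la)=\la$ for every $\sigma$. We shall prove that for
small $\eps$
\begin{equation}\label{goal}
\Re\big(\bar\la\mathcal F(w,\la)\big)<1,\qquad w\in\D^n,\ \la\in\T .
\end{equation}
By the argument principle, the equation $\la=\mathcal F(w,\la)$ then has exactly
one root $\la=f(w)\in\D$. The function $f$ is holomorphic and symmetric, and
$f\circ x_\sigma=\id$. So $f=F\circ\pi$, where $F$ is the required left inverse.

\emph{Step 4. Proof of \eqref{goal}.} Suppose first that two of the sets $M_j$
contain no coordinate of $w$. The points $\eta_j$ are distinct, so (C) gives
$|f_\tau(w)|\le1-c$ for all $\tau$. As $\sum_\tau|\chi_\tau|=1+o(1)$, we get
$|\mathcal F|<1$.

Otherwise, after renumbering, $w_i\in M_i$ for $i=2,\dots,n$. Let
$Y:=Y^{\id,1k}$ if $w_1\in M_k$ for some $k\ge2$, and $Y:=Y^{\id}$ if there is
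no such $k$. Put $\delta:=\|Y(w)-\la\mathbf1\|>0$. By \eqref{strict} it suffices
to show that
$$
\mathcal F-f_Y=\sum_\tau\chi_\tau(f_\tau-f_Y)=o(1)\,\delta^2 .
$$

If $w\in U_\tau$, then $\tau=(\tau_1,2,\dots,n)$. In this case $f_\tau=f_Y$,
unless $\tau_1=k\ge2$ and $w_1\in U_k\setminus M_k$. In the exceptional case
$Y=Y^{\id}$ and the model of $\tau$ is $Y^{\id,1k}$. Then \eqref{id} and
\eqref{small} give $f_\tau-f_Y=o(1)\delta^2$.

For the terms with $w\notin U_\tau$, in view of \eqref{tail}, it is enough to
find $K$ such that for all small $\eps$ and all $\tau$
\begin{equation}\label{poly}
D_\tau\,|f_\tau-f_Y|\le\eps^{-K}\delta^2
\end{equation}
on the set of those $(w,\la)$ for which we have chosen the model $Y$.

\emph{Step 5. Proof of \eqref{poly}.} The cut-off functions do not appear in
\eqref{poly}. The set just mentioned and the quotient
$D_\tau|f_\tau-f_Y|/\delta^2$ are semialgebraic in $(w,\la,\eps)$. So the
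supremum of the quotient, if finite, is a semialgebraic function of $\eps$. Such
a function is bounded by a power of $1/\eps$ near $0$ (see \cite{BCR},
Section 2.6). It remains to prove that the quotient is bounded for each fixed
small $\eps$. From now on $C$ may depend on $\eps$.

Suppose that the quotient tends to infinity along a sequence
$(w,\la)\to(w^0,\la^0)$. Then $\delta\to0$. We claim that we may assume
\begin{equation}\label{near}
\|w-x_{\id}(\la)\|\le C\delta .
\end{equation}
This is clear if $Y=Y^{\id}$. Let $Y=Y^{\id,1k}$, and use the notation of Step 2
with $j=1$. By (C), $\la^0$ is close to $\eta_1$, so $\la^0\ne\xi_k$. Hence
$\kappa:=T(\la)$ is bounded, and $|S-\kappa|+|S'-\kappa|\le C\delta$.

The numbers $rs$ and $t$ are the roots of $X^2-(r+1)SX+rSS'$. These roots are
homogeneous of degree one in $(S,S')$, and at $(1,1)$ they are the distinct
numbers $r$ and $1$. So, in a suitable order, they differ from $r\kappa$ and
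$\kappa$ by at most $C\delta$. Apply the Lipschitz mapping $h_k\circ T^{-1}$.
After passing to a subsequence, and interchanging the first and the $k$-th
coordinates of $w$ and of $\tau$ if necessary, we get \eqref{near}.

If $\tau$ does not fit $\id$, then $D_\tau\le C\delta^2$ and the quotient is
bounded. So $\tau$ fits $\id$. By \eqref{id} and \eqref{near},
\begin{equation}\label{reg}
|f_{Y^{\id,jl}}-f_{Y^{\id}}|\le C\delta^2\quad\text{if }
h_j(\la^0)\ne h_l(\la^0),
\end{equation}
because the corresponding $s,t,S,S'$ then tend to a common finite non-zero
limit. Thus the quotient is bounded unless two coordinates of
$w^0=x_{\id}(\la^0)$ coincide.

Since $w^0_i\in\overline{M_i}$ for $i\ge2$, the only possibility is
$w^0_1=w^0_k$ for a single $k\ge2$. By (A) this point is interior to $M_k$
relative to $\overline\D$. Hence $Y=Y^{\id,1k}$ and $\la^0=\xi_1$, so that
$s,t,S,\kappa\to0$.

The model of $\tau$ differs from $Y$, since otherwise the quotient is zero. It
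fits $\id$, so it does not fit the transposition $\sigma=(1k)$. Therefore
$$
D_\tau\le C\|w-x_\sigma(\la)\|^2\le C(\delta+|\kappa|)^2\le C(\delta^2+|S|^2).
$$
Now $|f_\tau-f_{Y^{\id}}|\le C\delta^2$ by \eqref{reg}. On the other hand,
\eqref{id} gives
$$
|f_Y-f_{Y^{\id}}|\le\min\{2,\ C\delta^2/|S|\}.
$$
Together these estimates yield $D_\tau|f_\tau-f_Y|\le C\delta^2$. This
contradiction proves \eqref{poly}, and with it the first assertion of the
theorem.

\emph{Step 6. Non-empty interior.} By Montel's theorem, the tuples in
$(\Aut\D)^n$ which define complex geodesics form a closed set. Let the
parameters $(\omega_j,\eta_j,\gamma_j)_j$ run over a small compact box. For
large $N$, those which give a complex geodesic for every $\eps\le1/N$ form a
closed subset, and these subsets cover the box. By Baire's theorem one of them
has an interior point. For fixed small $\eps$ the parameters are local
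coordinates on $(\Aut\D)^n$, and the absence of triple roots on $\overline\D$ is
an open condition. This completes the proof.
\end{proof}

\section{Proof of Theorem 4}

The idea of minimizing the norm of a compressed operator over similarities comes
from Bercovici, Foias and Tannenbaum \cite{BFT}. We use the first-order
condition for this minimum.

\begin{proof}[Proof of Theorem 4]
If no irreducible factor were a weak $m$-extremal, we could replace each of them
by a disc holomorphic near $\overline\D$ with the same values at the $\la_i$.
Their product would contradict the assumption on $\phi$. So let
$\psi\in\OO(\D,G_k)$ be an irreducible weak $m$-extremal, and let $\Psi$ be its
lifting from Lemma 7.

Let $b$ be the Blaschke product with zeros $\la_1,\dots,\la_m$, and put
$\mathcal K:=H^2(\C^k)\ominus bH^2(\C^k)$. The elements of $\mathcal K$ are
vector polynomials of degree less than $m$ divided by
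$\prod_i(1-\bar\la_i\la)$. For a bounded holomorphic $k\times k$ matrix function
$X$, let $T_X$ be the compression to $\mathcal K$ of multiplication by $X$. The
mapping $X\mapsto T_X$ is multiplicative.

We use the matrix Nevanlinna--Pick theorem (see \cite{FF}): if $\|T_X\|<1$, then
some matrix function, holomorphic near $\overline\D$ and of norm less than $1$
there, agrees with $X$ at all the $\la_i$. Conjugation preserves characteristic
polynomials, so the extremality of $\psi$ gives
$$
\|e^{tT_X}T_\Psi e^{-tT_X}\|\ge1=\|T_\Psi\|
\quad\text{for all }X\text{ and all }t\ge0 .
$$

Put $\mathcal E:=\ker(I-T_\Psi^*T_\Psi)\ne\{0\}$. For $v\in\mathcal E$ we have
$\Psi v=T_\Psi v\in\mathcal K$, and $\Psi^*\Psi v=v$ almost everywhere on $\T$.
The right derivative at $t=0$ of the square of the norm above is
$$
\max_{v\in\mathcal E,\ \|v\|=1}
2\Re\big(\langle X\Psi v,\Psi v\rangle-\langle Xv,v\rangle\big),
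$$
and it is non-negative for every $X$. The expressions under the maximum form a
compact set of real linear functionals on the finite-dimensional space of all
$T_X$. By separation, $0$ lies in its convex hull.

Hence there are non-zero $v_1,\dots,v_N\in\mathcal E$ such that
$W:=\sum_iv_iv_i^*$ satisfies
$$
\int_\T\tr\big(X(\Psi W\Psi^*-W)\big)=0\quad\text{for all }X .
$$
The function $\Psi W\Psi^*-W$ is Hermitian, so it vanishes almost everywhere.
Thus $\Psi(\la)$ maps the span of the $v_i(\la)$ into itself for almost all
$\la\in\T$. The functions $v_i$ and $\Psi v_i$ are rational. Therefore the span
of the $v_i$ over the field of rational functions is invariant under $\Psi$.

The characteristic polynomial of the restriction of $\Psi$ to this span divides
$P_\psi$. By irreducibility, the span has dimension $k$. Choosing $k$
independent $v_i$ and clearing denominators, we get $\Psi V_0=V_1$. Here $V_0$
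and $V_1$ are matrix polynomials of degree less than $m$, and
$\det V_0\not\equiv0$. Moreover, $\Psi^*\Psi V_0=V_0$ on $\T$. So $\Psi$ is
rational and unitary on $\T$, and $\psi_k=\det V_1/\det V_0$ is a Blaschke
product of degree at most $k(m-1)$.
\end{proof}

\begin{remark}
Theorem 1 places all complex geodesics of $G_n$ in the finite-dimensional family
\eqref{form} with $d\le n$. Theorem 2 decides which members of this family are
geodesics when $d\le2$. For $d\ge3$ condition (ii) of Theorem 2 is sufficient,
and Theorem 3 shows that in general it is not necessary. An explicit necessary
and sufficient condition remains open, even for the discs $\phi^a$ from the
proof of Corollary 6. We also do not know whether every complex geodesic through
the origin is a pencil geodesic.
\end{remark}

\begin{thebibliography}{Nik-Pfl-Tho-Zwo}

\bibitem[Agl-Lyk-You]{ALY} J. Agler, Z. A. Lykova, N. J. Young,
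\emph{Geodesics, retracts, and the norm-preserving extension property in the
symmetrized bidisc}, Mem. Amer. Math. Soc. 258 (2019), no. 1242.

\bibitem[Agl-You 1]{AY1} J. Agler, N. J. Young, \emph{The hyperbolic geometry of
the symmetrized bidisc}, J. Geom. Anal. 14 (2004), 375--403.

\bibitem[Agl-You 2]{AY2} J. Agler, N. J. Young, \emph{The two-by-two spectral
Nevanlinna--Pick problem}, Trans. Amer. Math. Soc. 356 (2004), 573--585.

\bibitem[Agl-You 3]{AY3} J. Agler, N. J. Young, \emph{The complex geodesics of
the symmetrized bidisc}, Internat. J. Math. 17 (2006), 375--391.

\bibitem[Ber-Foi-Tan]{BFT} H. Bercovici, C. Foias, A. Tannenbaum, \emph{A
spectral commutant lifting theorem}, Trans. Amer. Math. Soc. 325 (1991),
741--763.

\bibitem[Boc-Cos-Roy]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic
Geometry}, Springer, 1998.

\bibitem[Cos 1]{Cos1} C. Costara, \emph{The symmetrized bidisc and Lempert's
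theorem}, Bull. London Math. Soc. 36 (2004), 656--662.

\bibitem[Cos 2]{Cos2} C. Costara, \emph{On the spectral Nevanlinna--Pick
problem}, Studia Math. 170 (2005), 23--55.

\bibitem[Edi-Zwo]{EZ} A. Edigarian, W. Zwonek, \emph{Geometry of the symmetrized
polydisc}, Arch. Math. 84 (2005), 364--374.

\bibitem[Foi-Fra]{FF} C. Foias, A. E. Frazho, \emph{The Commutant Lifting
Approach to Interpolation Problems}, Birkh\"auser, 1990.

\bibitem[Hel-Vin]{HV} J. W. Helton, V. Vinnikov, \emph{Linear matrix inequality
representation of sets}, Comm. Pure Appl. Math. 60 (2007), 654--674.

\bibitem[Jar-Pfl]{JP} M. Jarnicki, P. Pflug, \emph{Invariant Distances and
Metrics in Complex Analysis}, 2nd ed., de Gruyter, 2013.

\bibitem[Kos]{Kos} \L. Kosi\'nski, \emph{Spectral Nevanlinna--Pick problem and
weak extremals in the symmetrized bidisc}, arXiv:1404.1067.

\bibitem[Kos-Zwo]{KZ} \L. Kosi\'nski, W. Zwonek, \emph{Extremal holomorphic maps
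in special classes of domains}, arXiv:1401.1657.

\bibitem[Lem]{Lem} L. Lempert, \emph{La m\'etrique de Kobayashi et la
repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France 109 (1981),
427--474.

\bibitem[Nik-Pfl-Tho-Zwo]{NPTZ} N. Nikolov, P. Pflug, P. J. Thomas, W. Zwonek,
\emph{Estimates of the Carath\'eodory metric on the symmetrized polydisc},
J. Math. Anal. Appl. 341 (2008), 140--148.

\bibitem[Nik-Pfl-Zwo]{NPZ} N. Nikolov, P. Pflug, W. Zwonek, \emph{The Lempert
function of the symmetrized polydisc in higher dimensions is not a distance},
Proc. Amer. Math. Soc. 135 (2007), 2921--2928.

\bibitem[Pfl-Zwo]{PZ} P. Pflug, W. Zwonek, \emph{Description of all complex
geodesics in the symmetrized bidisc}, Bull. London Math. Soc. 37 (2005),
575--584.

\bibitem[Wie-Mas]{WM} N. Wiener, P. Masani, \emph{The prediction theory of
multivariate stochastic processes, I}, Acta Math. 98 (1957), 111--150.

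\end{thebibliography}
\end{document}
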